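# A short proof of Tykhyy's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tykhyy's conjecture, proved by Bronstein and Maret, lists the $\mathrm{SL}_2\mathbb C$ representations of punctured spheres that can have a finite mapping class group orbit. We deduce it directly from Lisovyy–Tykhyy's theorem on 4-punctured spheres, using trace identities and rotation numbers. The proof needs no Hodge theory, no classification of pullback orbits or complex reflection groups, and no further computer calculation.

## 1. Introduction

### 1.1. Results and overview

Let $\Sigma$ be a sphere with $n\geq3$ punctures. A representation $\rho\colon\pi_1\Sigma\to\mathrm{SL}_2\mathbb C$ is given by its peripheral monodromies $M_1,\dots,M_n$. Its conjugacy class has a finite mapping class group orbit exactly when the *Hurwitz moves*
$$(\dots,M_i,M_{i+1},\dots)\mapsto(\dots,M_iM_{i+1}M_i^{-1},M_i,\dots)$$
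produce finitely many conjugacy classes.

By a *tuple* we mean a sequence of non-scalar matrices in $\mathrm{SL}_2\mathbb C$ with product $\pm I$. It is *dense* if it generates a Zariski dense subgroup. Two tuples are *equivalent* if they differ by Hurwitz moves, conjugation, and changes of sign of the entries.

For $\lambda\in\mathbb C^\times$, set
$$P=\begin{pmatrix}\lambda&0\\1&\lambda^{-1}\end{pmatrix},\qquad Q=\begin{pmatrix}\lambda^{-1}&-1\\0&\lambda\end{pmatrix},\qquad W=Q^{-2}PQ^2.$$
When $\lambda=1$, the matrix $Q$ is unipotent and has real powers $Q^t$. We write $\varphi=(1+\sqrt5)/2$.

**Theorem A.** *A dense tuple of length $n\geq5$ with finite orbit is equivalent to one of*
$$\begin{aligned}
\mathbf J&=(P,Q,Q,Q,Q,W),\\
\mathbf H&=(PQ,Q,Q,Q,W),\\
\mathbf S&=(P,Q^2,Q,Q,W),\\
\mathbf B&=(Q^3W^{-1},W,W,P,Q),&&\lambda\text{ a primitive 14th root of unity},\\
\mathbf T&=(P,Q^{\varphi^2},Q^{\varphi^{-2}},Q,W),&&\lambda=1.
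\end{aligned}$$
*In particular, $n\leq6$.*

The first four give the jester's hat, hang-glider, sand clock and bat orbits of [BM]. The last is Tykhyy's parabolic orbit. Theorem A yields the full conjecture, as formulated in [BM, Conjecture 7.1].

**Theorem B** (Tykhyy's conjecture). *If the conjugacy class of $\rho$ has a finite mapping class group orbit, then one of the following holds.*

1. *The image of $\rho$ is finite.*
2. *Up to conjugation, $\rho$ is upper triangular.*
3. *Up to conjugation, exactly two of the $M_i$ are anti-diagonal and the others are diagonal.*
4. *The image is Zariski dense, and deleting the scalar $M_i$ leaves a triple, a quadruple from Lisovyy–Tykhyy's list, or a tuple equivalent to one in Theorem A.*

### 1.2. Ideas of the proofs

Call a matrix *generic* if its eigenvalues are not roots of unity. Tuples with a generic entry are easy to handle, because the relevant 4-punctured subsurfaces carry orbits of at most four points.

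If no entry is generic, then some Galois conjugate is real and non-unitary. An averaging argument (Lemma 3.3) shows that it is a Deroin–Tholozan (DT) representation, possibly with parabolic punctures. Every simple closed curve then has a rotation number in $[0,1]$.

For $n=5$, we look at the curves around two punctures that have non-abelian monodromy on both sides, and we cut along one with the *largest* rotation number. All rotation numbers on the complementary 4-punctured sphere are then less than $1/2$. Very few finite orbits have this property (Lemma 5.1), and they determine the whole representation. The case $n\geq6$ follows by merging punctures.

### 1.3. Related works

Tykhyy stated the conjecture after a computer-aided treatment of $n=5$ [Ty]; see also [CM]. The proof of Bronstein–Maret [BM] uses the alternative of Corlette–Simpson and Loray–Pereira–Touzet [CS, LPT], Diarra's classification of pullback orbits [Di], and the theorem of Lam–Landesman–Litt [LLL]. It settles the remaining DT representations by tabulating orbits in action-angle coordinates. We use none of these steps, nor Tykhyy's classification for $n=5$.

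Our one substantial input is the computer-assisted theorem of Lisovyy–Tykhyy [LT], which is itself the case $n=4$ of the conjecture. About its 45 exceptional orbits we need only that they have no generic entry and are defined over one of three small fields.

Several ideas are borrowed. Restriction to 4-punctured spheres appears in [CM, Ty, BM]. The use of the three fields and the plan of reducing to the representations of [DT] come from [BM]. The Galois argument in Proposition 4.3 is standard; compare [BGMW]. Maret [Ma] showed, using [CL] and [LT], that non-abelian totally elliptic representations into $\mathrm{PSL}_2\mathbb R$ are DT. Lemma 3.3 gives a direct argument for finite orbits that also covers parabolic elements. To our knowledge, this lemma and the use of a largest curve are new.

### 1.4. Structure of the paper

Sections 2 and 3 contain background and the facts we need about 4-punctured spheres. Section 4 is the reduction to DT representations. We classify finite orbits in Section 5 and deduce Theorems A and B in Section 6.

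## 2. Background

### 2.1. Curves and twists

Two non-scalar elements of $\mathrm{SL}_2\mathbb C$ commute if and only if they have the same eigenlines. So commutation is an equivalence relation on them, and a non-abelian subgroup has centralizer $\{\pm I\}$.

Hurwitz moves can rotate a tuple cyclically. They can also bring any chosen entries to the front, or to the end, without altering them.

A *curve* is a splitting into two blocks $(M_1,\dots,M_k\mid M_{k+1},\dots,M_n)$, possibly after Hurwitz moves. Its *monodromy* is $g=M_1\cdots M_k$. The *twist* about it conjugates one block by $g$, and is a product of Hurwitz moves. The curve is *good* if both blocks generate non-abelian groups. A *good pair* is a block of length two cut off by a good curve.

Replacing a block by its product, when that is non-scalar, gives a *reduction*. Hurwitz moves on a reduction lift to the original tuple, so reductions inherit finiteness of the orbit.

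**Lemma 2.1.** *In a tuple with finite orbit, the monodromy of a good curve has finite order.*

*Proof.* The $m$th power of the twist agrees with conjugation by some $u$, for some $m\geq1$. Then $u$ centralizes one block and $u^{-1}g^m$ centralizes the other. Hence both are $\pm I$. ∎

**Lemma 2.2.** *A non-abelian tuple of length at least 4 has a good pair.*

*Proof.* Arrange that $M_1$ and $M_2$ do not commute. If this pair is not good, then $M_3,\dots,M_n$ all commute with the non-scalar matrix $M_1M_2$, whereas $M_1$ and $M_2$ do not. In that case $(M_2,M_3)$ is good. ∎

### 2.2. Fricke relation

The following facts are classical; see [BG] and [LT, §§1, 2.3]. We choose signs so that a quadruple has product $-I$, and put
$$p_i=\operatorname{tr}M_i\ (i\leq3),\quad q=\operatorname{tr}M_4,\quad X=\operatorname{tr}M_1M_2,\quad Y=\operatorname{tr}M_2M_3,\quad Z=\operatorname{tr}M_1M_3.$$
These seven traces determine an irreducible quadruple up to conjugation. They satisfy
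$$F:=X^2+Y^2+Z^2+XYZ-AX-BY-CZ-D=0,$$
where $D=4-p_1^2-p_2^2-p_3^2-q^2+p_1p_2p_3q$ and
$$A=p_1p_2-p_3q,\qquad B=p_2p_3-p_1q,\qquad C=p_1p_3-p_2q.$$

The involution $s_X$ replaces $X$ by $X'=A-YZ-X$, and $s_Y,s_Z$ are defined similarly. The twist about the curve of trace $X$ acts as $(s_Ys_Z)^{\pm1}$, and likewise for $Y$ and $Z$. Let $\mathcal O$ be the orbit of $(X,Y,Z)$ under the three involutions. The twists generate the subgroup of words of even length. So $\mathcal O$ is finite when the quadruple has finite orbit, and every coordinate of a point of $\mathcal O$ is the trace of a curve.

Fix $X\neq\pm2$, and define $Y_0,Z_0$ by $2Y_0+XZ_0=B$ and $2Z_0+XY_0=C$. With $\eta=Y-Y_0$ and $\zeta=Z-Z_0$, we have
$$F=\eta^2+\zeta^2+X\eta\zeta-\Delta/\delta,\qquad\delta=4-X^2,\qquad\Delta=\Delta_1\Delta_2,\tag{2.1}$$
where
$$\Delta_1=X^2-p_1p_2X+p_1^2+p_2^2-4,\qquad\Delta_2=X^2+p_3qX+p_3^2+q^2-4.$$
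The factor $\Delta_1$ vanishes exactly when $M_1,M_2$ share an eigenline, and $\Delta_2$ exactly when $M_3,M_4$ do.

Suppose that all traces are real, that $X=2\cos\pi b$ with $0<b<1$, and that $\Delta>0$. Then the level set of $X$ is the ellipse
$$Y=Y_0+R\cos t,\qquad Z=Z_0-R\cos(t+\pi b),\qquad R=2\sqrt\Delta/\delta.\tag{2.2}$$
On it, $s_Z$ acts by $t\mapsto-t$, and the twist shifts $t$ by $\pm2\pi b$.

Finally, for the matrices of Section 1.1 and $p=\lambda+\lambda^{-1}$, we have
$$\operatorname{tr}(PQ^k)=\operatorname{tr}(Q^kW)=p,\,1,\,0,\,-1\quad\text{for }k=0,1,2,3,\qquad PQ^4W=(PQ^2)^2=-I.\tag{2.3}$$

## 3. Finite orbits for 4-punctured spheres

### 3.1. The classification

We use the following part of [LT, Theorem 1 and Table 4]. The peripheral traces of these orbits are listed in [Ty, Table 1].

**Theorem 3.1** (Lisovyy–Tykhyy). *A finite orbit $\mathcal O$ is of one of three kinds.*

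- *Types I–IV: every twist orbit has at most three points.*
- *Cayley orbits: $A=B=C=0$ and $p_i,q\in\{0,\pm2\}$.*
- *Exceptional orbits: no entry is generic, and all coordinates of all points of $\mathcal O$ lie in a single one of the fields $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt5)$, $\mathbb Q(\cos\frac\pi7)$.*

*Suppose that a dense quadruple with finite orbit has a generic entry, and that its last entry has finite order. After changes of sign and Hurwitz moves on the first three entries, it appears in the following table, where $\omega=p^3-3p$.*

| Type | $(p_1,p_2,p_3,q)$ | Points of $\mathcal O$ |
|---|---|---|
| II | $(r,p,p,r)$, $r\neq0$ | $(0,2-r^2,0)$, $(0,p^2-2,0)$ |
| III | $(p,p^2-2,p,1)$ | $(0,0,1)$, $(\omega,0,1)$, $(0,\omega,1)$ |
| IV | $(p,p,p,0)$ | $(1,1,1)$ and the permutations of $(p^2-2,1,1)$ |

For a quintuple we always write $g=M_1M_2$ and $h=M_4M_5$, and we consider the two reductions
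$$K_g=(M_3,M_4,M_5,g),\qquad K_h=(M_1,M_2,M_3,h).$$
Twisting $(M_1,M_2)$ leaves $K_g$ unchanged, and twisting $(M_4,M_5)$ leaves $K_h$ unchanged.

**Lemma 3.2.** *Suppose that $\operatorname{tr}g=0$, that $\operatorname{tr}h=\pm1$, and that $K_g$ and $K_h$ are irreducible. If, up to signs, $K_g$ appears in row IV and $K_h$ in row II or III, then the quintuple is equivalent to $\mathbf H$ or $\mathbf S$.*

*Proof.* We work up to signs. In row IV, the twist about $h$ permutes the three points with $Y=1$ cyclically. So we can move $K_g$ to $(p^2-2,1,1)$. Comparing traces with (2.3), we may assume that $(M_3,M_4,M_5)=(Q,Q,W)$.

In rows II and III, the twist about $g$ exchanges the two points with $X=0$. So we can move $K_h$ to the last point listed. Then $(M_1,M_2,M_3)$ is conjugate to $(PQ,Q,Q)$ or $(P,Q^2,Q)$. Thus $M_2$ equals $M_3$ or $M_3^2$, and the product relation determines $M_1$. ∎

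### 3.2. An averaging lemma

**Lemma 3.3.** *Consider a real quadruple with finite orbit and $p_i,q\in[-2,2]$. At no point of $\mathcal O$ is $X$ smaller than all four roots of the polynomial $\Delta$.*

*Proof.* The roots $r_1,\dots,r_4$ have the form $2\cos(\theta\pm\theta')$, so they lie in $[-2,2]$. Suppose the statement fails, and choose a point with $X$ minimal. Then $\Delta_1,\Delta_2>0$, so the curve is good and has non-scalar monodromy. By Lemma 2.1, $|X|<2$, and (2.2) applies.

We average $X-X'=2X+YZ-A=\partial F/\partial X$ over the $\langle s_Y,s_Z\rangle$-orbit of this point. By (2.1), its value at $(Y_0,Z_0)$ is $-\frac{d}{dX}(\Delta/\delta)$. The averages of $\eta$ and $\zeta$ vanish. The average of $\eta\zeta$ is $-\frac12R^2\cos\pi b=-X\Delta/\delta^2$; for $b=1/2$ this uses the symmetry $t\mapsto-t$. So the average of $X-X'$ is
$$\frac\Delta\delta\left(\sum_{i=1}^4\frac1{r_i-X}-\frac{3X}{4-X^2}\right)\geq\frac\Delta\delta\cdot\frac{4(2+X)-3X}{4-X^2}>0.$$
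Hence some point has $X'<X$, contradicting minimality. ∎

## 4. Reducing to DT representations

### 4.1. Weights

The universal cover of $\mathrm{SL}_2\mathbb R$ acts on the line that covers $\mathbb{RP}^1\cong\mathbb R/\mathbb Z$. We order its elements pointwise. The unit translation $z$ is central and maps to $-I$.

An elliptic or parabolic element $\pm M$ has a unique lift with $\mathrm{id}\leq\widetilde M\leq z$. The translation number $a\in[0,1]$ of this lift is the *weight* of $M$. We choose the sign of $M$ so that it is the image of $\widetilde M$. Then $\operatorname{tr}M=2\cos\pi a$.

**Fact 4.1.** *Take three elliptic or parabolic elements with product $\pm I$ and weights $a,b,c$. Either their lifts have product $z$ and $a+b+c\leq1$, or their lifts have product $z^2$ and $(1-a)+(1-b)+(1-c)\leq1$. Equality holds exactly when the elements commute.*

This is the classical description of such triples. If the elements do not commute, they are the rotations about the vertices of a hyperbolic triangle, possibly with ideal vertices. Depending on its orientation, the angles are $\pi a,\pi b,\pi c$ or their supplements. If they commute, their translation numbers add.

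**Definition 4.2.** A *DT tuple* is a non-abelian tuple of elliptic or parabolic elements of $\mathrm{SL}_2\mathbb R$ with $\widetilde M_1\cdots\widetilde M_n=z$.

Hurwitz moves preserve this condition. In a DT tuple, the product of the lifts over a proper block lies between $\mathrm{id}$ and $z$ and equals neither. So every curve is elliptic or parabolic, the weights of its two blocks add up to 1, and non-abelian reductions are again DT.

By Fact 4.1, the weight of a product of two adjacent blocks is at least the sum of their weights, with equality exactly when their products commute. In particular, the weights of the entries satisfy $\sum a_i<1$.

### 4.2. The Galois action

**Proposition 4.3.** *A dense tuple with finite orbit and no generic entry has a Galois conjugate that is equivalent to a DT tuple.*

*Proof.* Every curve has trace in $2\cos(\pi\mathbb Q)$. For good curves this follows from Lemma 2.1. The monodromy of any other curve is, up to sign and inversion, a product of commuting non-generic matrices.

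The trace of any word is an integer polynomial in the traces of the products $M_{i_1}\cdots M_{i_k}$ with $i_1<\dots<i_k$ [Ho], and these products are monodromies of curves. So all traces are integers of one totally real number field. An irreducible group with real traces is conjugate into $\mathrm{SU}(2)$ or $\mathrm{SL}_2\mathbb R$ [MS, Proposition III.1.1]. If every Galois conjugate were unitary, there would be only finitely many traces, and the group would be finite by Burnside's theorem. We may therefore assume that the tuple lies in $\mathrm{SL}_2\mathbb R$.

We now show by induction on $n$ that a non-abelian real tuple with finite orbit and no hyperbolic curve is DT, possibly after reversing orientation. Reversal is conjugation by $\operatorname{diag}(i,-i)$. The case $n=3$ is Fact 4.1.

For $n\geq4$, choose a good pair $(M_{n-1},M_n)$, with product $\pm h$. By induction we may assume that $(M_1,\dots,M_{n-2},h)$ is DT. Arrange that $M_{n-2}$ does not commute with $h$. Let $a$ be the weight of $U=M_1\cdots M_{n-3}$, and let $b$ be the weight of $UM_{n-2}$. Then
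$$b>a+a_{n-2}.$$
The lifts of $UM_{n-2}$, $M_{n-1}$ and $M_n$ have product $z$ or $z^2$. In the first case we are done. In the second, Fact 4.1 gives
$$b>(1-a_{n-1})+(1-a_n).$$
For the quadruple $(U,M_{n-2},M_{n-1},-M_n)$, the roots of $\Delta$ are $2\cos\pi(a\pm a_{n-2})$ and $2\cos\pi(a_{n-1}\pm a_n)$. All four exceed $X=2\cos\pi b$, contradicting Lemma 3.3. ∎

## 5. Classifying finite orbits

### 5.1. Overview

Call a tuple with finite orbit *admissible* if it is equivalent to a DT tuple, or if it is dense and has a generic entry. By Proposition 4.3, it is enough to classify admissible tuples. The main work concerns DT quintuples.

### 5.2. DT quadruples with small values

Consider a DT quadruple with finite orbit and weights $(a_1,a_2,a_3,v)$. The *value* of a coordinate $2\cos\pi b$ is the number $b\in[0,1]$. The value of $X$ satisfies
$$a_1+a_2\leq b\leq1-v-a_3.$$
We call it *low* if the left inequality is an equality, *high* if the right one is, and *regular* otherwise. Thus low means that $M_1,M_2$ commute, high means that $M_3,M_4$ commute, and regular means that the curve is good. The same terms apply to $Y$ and $Z$.

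A point where $X$ is not regular is fixed by the twist, hence by both $s_Y$ and $s_Z$. By Lemma 2.2 some value is regular, so no point of $\mathcal O$ is fixed by all three involutions. In particular, $s_X$ changes a low $X$, so *a low value is never the largest value*.

Suppose that $X$ has regular value $k/m$ in lowest terms. In the parameter $t$ of (2.2), a twist orbit is a regular $m$-gon. We call its lists of $Y$-coordinates and $Z$-coordinates its *shadows*.

A number occurs at most twice in a shadow. If it occurs twice, it is regular, because a low or high $Y$ is fixed by $s_Z$ and so has $t\in\{0,\pi\}$. If $m$ is odd and some number occurs twice, then the polygon is symmetric. For one choice of sign, the shadow then consists of
$$Y_0\pm R\ \text{ once},\qquad Y_0\pm R\cos(2\pi j/m)\ \text{ twice for each }1\leq j<m/2.\tag{5.1}$$

**Lemma 5.1.** *Suppose that all values are less than $1/2$; this always holds when $v\geq1/2$. Then $a_1=a_2=a_3=:a$, the value $1/3$ occurs and is regular, and one of the following holds.*

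- *(a) $v=1/2$, and $\mathcal O$ is the orbit in row IV with $p=2\cos\pi a>\sqrt3$. The only value other than $1/3$ is low.*
- *(b) $v=3a<1/2$, and $\mathcal O$ consists of $(1,1,1)$ and the permutations of $(y,1,1)$, where $y$ has the high value $1-4a$.*
- *(c) $v=3/5$, $a=0$, and both shadows of every twist orbit of value $1/3$ contain $2$.*
- *(d) $1/2<v<4/7$.*

*Proof.* If $v\geq1/2$, then $b\leq1-v-a_3\leq1/2$. Equality would make a parabolic $M_3$ commute with an elliptic $M_4$. This proves the first assertion.

All coordinates are positive, so $A=X+X'+YZ>0$, and $\mathcal O$ is not a Cayley orbit. Also $A-B=(p_1-p_3)(p_2+q)$, where $p_2+q>0$ because $a_2+v<1$. By symmetry, the equalities $A=B=C$ imply
$$p_1=p_2=p_3=:p>0,\qquad A=p^2-pq.\tag{5.2}$$

*Suppose first that every regular value is $1/3$.* A shadow contains at least two distinct numbers, so some point has a non-regular coordinate, say $Y=y$. This point is fixed by $s_X$ and $s_Z$ but not by $s_Y$. Its other two coordinates are therefore regular. So the point is $(1,y,1)$, and $A=C=2+y$.

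Its image $(1,y',1)$ under $s_Y$ is not fixed by $s_X$, since $y'\neq y$. Hence $y'=1$ and $B=2+y$. This determines $\mathcal O$, and (5.2) applies.

If $y$ is low, then $y=p^2-2$, so $q=0$. This is (a), because $3a+v<1$. If $y$ is high, then $y=-2\cos\pi(v+a)$, and
$$2\cos2\pi a=p^2-2=pq+y=2\cos\pi(v-a).$$
So $v=3a$, which is (b).

*Suppose now that $X$ has a regular value $k/m\neq1/3$.* By Theorem 3.1, the orbit is exceptional. Its coordinates are positive elements of $2\cos(\pi\mathbb Q)$ in one of the three fields. So $m$ is $4$, $7$ or $5$, and all coordinates lie in the respective set
$$\{1,\sqrt2,2\},\qquad\{2\cos\tfrac{3\pi}7,\,1,\,2\cos\tfrac{2\pi}7,\,2\cos\tfrac\pi7,\,2\},\qquad\{\varphi^{-1},1,\varphi,2\}.$$

If $m=4$, the two shadows are projections of a square in directions $45^\circ$ apart. One of them contains at least three distinct numbers. These would have to form an arithmetic progression, and $1,\sqrt2,2$ do not.

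If $m=7$, a shadow has the form (5.1). The two gaps between its three doubled numbers have ratio $0.80\ldots$. These numbers are regular, so they are among the first four in the set, which are approximately $0.445$, $1$, $1.247$, $1.802$. For any three of these, the ratio of the smaller gap to the larger is $0.44\ldots$ or $0.69\ldots$.

So $m=5$. By (5.1), a shadow is a monotone list $(s,d,d,e,e)$ with $s-d=\varphi^{-1}(d-e)$. The only possibilities are
$$(2,\varphi,\varphi,1,1)\qquad\text{and}\qquad(\varphi^{-1},1,1,\varphi,\varphi).$$
In both, $1$ and $\varphi$ are regular. We may therefore start again with $X=\varphi$, that is, $b=1/5$.

By (2.2), the two shadows are then translates of each other, so they are the same list. Hence $B=C=(2+\varphi)Y_0$, where $Y_0$ is the mean of that list. Repeating the argument with $Y=\varphi$ gives $A=C$. So (5.2) applies, with $A=3+\sqrt5$ for the first list and $A=2+\sqrt5$ for the second.

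For the first list, the coordinate $2$ forces $a=0$. Then $q=-\varphi^{-1}$, so $v=3/5$. A shadow of a twist orbit of value $1/3$ has sum $A>3\varphi$, so it contains $2$. This is (c).

For the second list, $A>4$ forces $q<0$, so $v>1/2$. The coordinate $\varphi^{-1}$ has value $2/5$, so $v+a\leq3/5$. If $v\geq4/7$, then $a\leq1/35$, and
$$p^2-pq>1.99^2+1.99\cdot0.44>2+\sqrt5.$$
This contradiction gives (d). ∎

### 5.3. DT tuples for $n=5$

The *value* of a good pair is the weight of its product.

**Proposition 5.2.** *A DT quintuple with finite orbit is equivalent to one of the following:*

- *$\mathbf H$, with weights $(\frac13,a,a,a,a)$ and $a<\frac16$;*
- *$\mathbf S$, with weights $(a,2a,a,a,a)$ and $a<\frac16$;*
- *$\mathbf B$, with all weights $\frac17$;*
- *$\mathbf T$, with all weights $0$.*

*In the first three cases, every good pair has value at least $1/3$.*

*Proof.* If $(M_1,M_2)$ is a good pair of value $v$, we call the DT quadruple $K_g$ its *complement*. The regular and high values of the complement are the values of the good pairs disjoint from $(M_1,M_2)$. So Lemma 5.1 applies to the complement if $v\geq1/2$, and also if all these disjoint pairs have value less than $1/2$. Any two complements share a puncture, so the number $a$ is the same in all applications of the lemma.

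Whenever the lemma applies, we can arrange that $h$ has the regular value $1/3$ in $K_g$. Then $K_h$ is the complement of the good pair $(M_4,M_5)$. It has $q=1$, and its coordinate $X=\operatorname{tr}g$ is regular.

Let $w$ be the largest value of a good pair.

**Case 1: $w<1/2$.** Every complement is in case (b), so every good pair has value $3a$. But (b) provides good pairs of values $1/3$ and $1-4a$, and $3a=1/3=1-4a$ has no solution. So this case does not occur.

**Case 2: $w>1/2$.** Take $(M_1,M_2)$ of value $w$. Its complement is in case (c) or (d). Since $q=1$, the orbit of $K_h$ is not Cayley. By Theorem 3.1, the denominator of $w$ is $2$, $3$, $4$, $5$ or $7$. This rules out (d).

Thus $K_h$ has $X=-\varphi^{-1}$ and $p_3=2$, and its coordinates lie in $\{0,\pm\varphi^{-1},\pm1,\pm\varphi,\pm2\}$. We have $\Delta_2=(1+X)^2$ and $\Delta_1\leq(2-X)^2$, with equality only if $p_1=p_2=2$. Therefore
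$$R\leq\frac{2(1+X)}{2+X}=1-\frac1{\sqrt5}=\frac1{1+\cos(\pi/5)}.$$

Any four of the allowed coordinates span an interval longer than $1.3>2R$, and any three span an interval of length at least $1$. So the $Y$-shadow has the form (5.1), and its span $(1+\cos\frac\pi5)R$ is at least $1$. Equality must hold above.

It follows that $p_1=p_2=2$, $B=C=2$ and $Y_0=1+1/\sqrt5$. The number $Y_0-R=2/\sqrt5$ is not an allowed coordinate, so the shadow contains $Y_0+R=2$.

By this and (c), twisting about $g$ and $h$ makes $M_2,M_3,M_4$ commute. Conjugate so that $(M_4,M_5)=(Q,W)$ with $\lambda=1$, and write $M_3=Q^s$ and $M_2=Q^t$. Since $\operatorname{tr}(Q^uW)=2-u$, we find $\operatorname{tr}g=s-1$ and $p_1=s+t-1$. Hence $s=\varphi^{-2}$ and $t=\varphi^2$, and the tuple is $\mathbf T$.

**Case 3: $w=1/2$.** By (a), a good pair of value $1/2$ has two properties:

- the three punctures outside it have weight $a<1/6$;
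- every good pair disjoint from it has value $1/3$.

Suppose that a good pair has value $v\notin\{1/3,1/2\}$. By the second property, Lemma 5.1 applies to its complement, which must be in case (b). So $v=3a$, and there is a good pair of value $1-4a\in(1/3,1/2)$. The same reasoning applied to that pair gives $1-4a=3a$. Thus $a=1/7$ and $v=3/7$. This leaves two subcases.

*Subcase 3.1: some good pair has value $3/7$.* Take it to be $(M_1,M_2)$. In $K_h$, each shadow of the twist orbit about $g$ contains at least four distinct numbers. The only available values are $1/3$, $3/7$, $1/2$ and the low one, so all four occur. The value $1/2$ in both shadows gives $a_1=a_2=1/7$.

Twist about $g$ to make $\operatorname{tr}M_2M_3$ low, so that $M_2=M_3$. Using (b), twist about $h$ to make $\operatorname{tr}M_3M_4$ high. Then $g$ commutes with $M_5$, and comparing weights gives $g=M_5^3$. Conjugate so that $(M_4,M_5)=(P,Q)$. By (2.3) we get $M_3=W$, and the tuple is $\mathbf B$.

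*Subcase 3.2: all good pairs have value $1/3$ or $1/2$.* Take $(M_1,M_2)$ of value $1/2$. In $K_h$ we have $X=0$, $p:=p_3>\sqrt3$ and $p_1,p_2>0$, and
$$Y+Y'=p_2p-p_1,\qquad Z+Z'=p_1p-p_2.$$
Each of $Y,Y',Z,Z'$ equals $0$ or $1$, or is low. A zero has the largest value $1/2$, so it is not low. By the first property above, $0\in\{Y,Y'\}$ implies $p_1=p$, and $0\in\{Z,Z'\}$ implies $p_2=p$.

If $Y\neq Y'$ and $Z\neq Z'$, then none of the four is low. Both pairs equal $\{0,1\}$, so $p^2-p=1$. This contradicts $p>\sqrt3$.

Since $X$ is regular, exactly one of the two pairs therefore consists of equal numbers. After a Hurwitz move on $(M_1,M_2)$ if necessary, $Z=Z'$ and $Y\neq Y'$. Then $Z$ is not low, so $Z\in\{0,1\}$.

If $Z=0$, then $p_2=p$ and $p_1=1$. So $K_h$ is in row II.

If $Z=1$, then $p_1p=2+p_2$, so $p_1>1$. Let $y=2\cos\pi(a_2+a)$ be the low $Y$-coordinate. Since $p_2p\leq y+2$, we have $Y+Y'<y+1$. As $Y$ and $Y'$ are distinct elements of $\{0,1,y\}$, one of them is $0$. Hence $p_1=p$ and $p_2=p^2-2$, so $K_h$ is in row III.

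In both cases, Lemma 3.2 finishes the proof. ∎

### 5.4. Tuples with a generic entry

A subgroup that contains a generic diagonal matrix is dense unless it is upper triangular, lower triangular, or monomial. This has the following consequence.

$(*)$ *If $N$ is generic, and $g$ and $gN$ have finite order and are not both traceless, then $\langle g,N\rangle$ is dense.*

Indeed, in the triangular cases the eigenvalues of $N$ would be roots of unity. In the remaining monomial case, $g$ and $gN$ would both be anti-diagonal.

**Lemma 5.3.** *An admissible tuple of length $n\geq5$ has a good pair whose merging gives an admissible tuple of the same kind.*

*Proof.* For DT tuples this is Lemma 2.2. Otherwise, let $M_1$ be generic and diagonal. Some entry is not monomial. If that entry is triangular, then another entry is not triangular in the same direction. So we can arrange that $M_1,M_2,M_3$ generate a dense group. If two of the later entries do not commute, they form the required pair.

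Suppose that $M_4,\dots,M_n$ commute. Order them so that $M_n$ has non-zero trace if any of them does. The entries $M_2$ and $M_3$ cannot both commute with $M_4$, since the tuple would be abelian. After a Hurwitz move on them, $M_3$ does not commute with $M_4$.

We claim that the entries other than $M_3,M_4$ generate a dense group, so that $(M_3,M_4)$ is the required pair. If not, they lie in the upper triangular, lower triangular or monomial group $G$. The matrix $M_4$ has the same eigenlines as $M_n$, and equals $\pm M_n$ if $M_n$ is anti-diagonal. So $M_4\in G$. Then $M_3\in G$ by the product relation, contradicting density. ∎

**Proposition 5.4.** *A dense quintuple with finite orbit and a generic entry is equivalent to $\mathbf H$ or $\mathbf S$, with $Q$ generic.*

*Proof.* By Lemmas 5.3 and 2.1, we may assume that $K_h$ is dense, has a generic entry, and has last entry $h$ of finite order. So it appears in the table of Theorem 3.1, and $M_3$ is generic.

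If $K_h$ is in row IV, move it to the point $(1,1,1)$. Then $M_1$ and $M_2$ do not commute, $\operatorname{tr}g=1$, and $K_g$ is dense by $(*)$. We start again with the pair $(M_1,M_2)$ in place of $(M_4,M_5)$. So we may assume that $\operatorname{tr}h\neq0$.

Now $K_h$ is in row II or III, and we move it to a point with $X=0$. By $(*)$, the quadruple $K_g$ is dense. Its last entry has trace $0$, so it is in row IV. As $h$ is not generic, $\operatorname{tr}h=\pm1$. Lemma 3.2 applies. ∎

### 5.5. Six or more punctures

**Proposition 5.5.** *An admissible tuple of length $n\geq6$ is equivalent to $\mathbf J$, where $Q$ is generic or has real trace greater than $\sqrt3$.*

*Proof.* Let $(M_1,M_2)$ be a pair given by Lemma 5.3. Its product $k$ has finite order. Let $N=(k,M_3,\dots,M_n)$ be the admissible reduction.

*Suppose that $n=6$.* We claim that $N$ is equivalent to $\mathbf H$, with $k$ corresponding to $PQ$. In the generic case this follows from Proposition 5.4, since all other entries of $\mathbf H$ and $\mathbf S$ are generic.

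In the DT case, applying Lemma 2.2 twice gives two disjoint good pairs in $N$. One of them avoids $k$. Merging it in the original tuple gives a DT quintuple $N'$ in which $(M_1,M_2)$ is good. Both $N$ and $N'$ have an elliptic entry, so neither is $\mathbf T$. Proposition 5.2 for $N'$ shows that $k$ has weight at least $1/3$. Proposition 5.2 for $N$ then proves the claim.

We may thus write the tuple as $(M_1,M_2,Q,Q,Q,W)$, with $M_1M_2=PQ$. The reduction $(M_1,M_2,Q,Q^2W)$ is admissible, and its last entry has trace $0$. It lies in row IV, by Theorem 3.1 or Lemma 5.1(a). Twisting $(M_1,M_2)$ moves it to $(1,p^2-2,1)$. Up to signs, its first three entries are then conjugate to $(P,Q,Q)$. So $M_2=\pm Q$ and $M_1=\pm P$, and we obtain $\mathbf J$.

*Suppose that $n=7$.* Then $N$ is equivalent to $\mathbf J$. In the generic case this is impossible, because $k$ has finite order. In the DT case, one of the pairs $(P,Q)$ and $(Q,W)$ in $\mathbf J$ avoids $k$. Merging it in the original tuple gives a DT sextuple with finite orbit and an entry of trace $\pm1$. This contradicts the case $n=6$.

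Finally, Lemma 5.3 rules out all $n\geq8$ by induction. ∎

## 6. Proof of Tykhyy's conjecture

*Proof of Theorem A.* By Proposition 4.3, some Galois conjugate of the tuple is admissible. By Propositions 5.2, 5.4 and 5.5, this conjugate is equivalent to a tuple in the list. The list is stable under automorphisms of $\mathbb C$. On the first four tuples, an automorphism only changes $\lambda$. On $\mathbf T$, it can only exchange two adjacent commuting entries, which is a Hurwitz move. ∎

*Proof of Theorem B.* If $\rho$ is Zariski dense, delete the scalar entries. At least three entries remain. If four remain, apply [LT]; if more remain, apply Theorem A.

A subgroup of $\mathrm{SL}_2\mathbb C$ that is not dense is finite, or is conjugate to a triangular or monomial group. In the monomial case, the number of anti-diagonal entries is even. It remains to see that the image is finite when this number is at least four, a fact also proved in [Ty, BM].

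Put the anti-diagonal entries first. Consider the products $M_iM_j$ and $M_iM_jM_l$, where $M_i,M_j$ are anti-diagonal with $i<j$, and $M_l$ is diagonal. Each product is diagonal, and is the monodromy of a curve with an anti-diagonal entry on each side. If that curve is good, the product has finite order by Lemma 2.1. Otherwise the product commutes with an anti-diagonal matrix, so it is $\pm I$. Together with $-I$, these products generate the diagonal subgroup of the image. This subgroup is therefore finite, and it has index two. ∎

**Remark 6.1.** Our normal forms agree with those of [Ty] and [BM], where, following Tykhyy, we do not distinguish the signs of the entries.

Their six-punctured family is $\rho_\theta=(P,Q,-Q,P,Q,Q)$ with $\lambda=e^{i\theta/2}$. Moving its fourth entry to the end gives $\mathbf J$, up to sign. Merging the first two entries, or the second and third, then gives $\mathbf H$ or $\mathbf S$.

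The tuple $\mathbf B$ gives three classes, one for each value of $\lambda+\lambda^{-1}$, and $\mathbf T$ gives one. Tykhyy's four exceptional representations [Ty, (19) and (20)] have distinct finite orbits that are not reductions of $\rho_\theta$. By Theorem A, they are exactly these four classes.
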